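\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\title{Widths of Sobolev, Besov and Triebel-Lizorkin embeddings in the limiting case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\max(p,2)<q<\infty$, the Kolmogorov numbers of the classical embedding $H^s_p(\Omega)\hookrightarrow L_q(\Omega)$, $\Omega\subset\R^d$, obey two different power laws, which meet at
\[
\frac sd=\alpha+\Big(\frac1p-\frac12\Big)_+,\qquad \alpha=\frac{1/\max(p,2)-1/q}{1-2/q}.
\]
We prove that their exact order in this limiting case is $(\log n/n)^{\alpha}$. More generally, we find the exact order for every Besov or Triebel-Lizorkin source space, when the target is any Besov space or a space $F^{t}_{q,v}$ with $2\le v<\infty$. The fine index of a Triebel-Lizorkin source has no influence unless $p=2$. The proofs take place in sequence spaces and use the rearrangement technique behind the Franke and Jawerth embeddings.

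We also settle the limiting cases for the Gelfand, approximation, Weyl and Bernstein numbers of $H^s_p(\Omega)\hookrightarrow L_q(\Omega)$, $1<p,q<\infty$.
\end{abstract}

\section{Introduction}

The problem of how well a smoothness class can be approximated by $n$-dimensional subspaces goes back to Kolmogorov in 1936. For Sobolev classes built on $L_p$, with error measured in $L_q$, the hardest range is $q>\max(p,2)$. There polynomials and splines are not optimal. Kashin \cite{Ka77} found the right order for large smoothness by means of random subspaces. A different order appears for small smoothness, as was shown by Kashin \cite{Ka81} and Kulanin \cite{Ku}. Gluskin's finite-dimensional estimates \cite{Gl81,Gl83} give both orders, and Vyb\'iral \cite{Vy2} treated the whole Besov scale.

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, and $A,\tilde A\in\{B,F\}$. For $\max(p,2)<q<\infty$ we put
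\begin{equation}\label{eq:alpha}
\alpha(p,q)=\frac{1/\max(p,2)-1/q}{1-2/q},\qquad
\sigma(p,q)=\alpha(p,q)+\Big(\frac1p-\frac12\Big)_+ .
\end{equation}
The result just described reads as follows.

\begin{theorem}\label{thm:old}
Let $p>0$, $\max(p,2)<q<\infty$, $0<u,v\le\infty$ and $\sigma=(s_0-s_1)/d>1/p-1/q$. Then
\[
d_n\big(A^{s_0}_{p,u}(\Omega)\hookrightarrow \tilde A^{s_1}_{q,v}(\Omega)\big)\sim
\begin{cases}
n^{-\sigma+(1/p-1/2)_+}&\text{if }\sigma>\sigma(p,q),\\
n^{-\frac q2(\sigma-1/p+1/q)}&\text{if }\sigma<\sigma(p,q).
\end{cases}
\]
\end{theorem}

At $\sigma=\sigma(p,q)$ both expressions equal $n^{-\alpha(p,q)}$, but now about $\log n$ frequency levels contribute equally. Gelfand and approximation numbers have a limiting case of the same kind \cite{Vy2}, and so do Weyl and Bernstein numbers \cite{Lu,Ca,Ng}.

For approximation numbers of Besov embeddings, the limiting case was posed as a problem in \cite[Section 5]{Vy2} and was recently solved by Guo \cite{Guo}. It lies in the range $p<2<q$. For Kolmogorov numbers, estimates with logarithmic gaps go back to Kulanin. The sharp results known to us are due to Malykhin \cite{Ma1,Ma2} and concern $p=d=1$:
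\begin{equation}\label{eq:Mal}
\begin{aligned}
d_n(B^1_{1,u}\hookrightarrow L_q)&\sim n^{-1/2}(\log n)^{\max(1/2,\,1-1/u)},\\
d_n(W^1_1\hookrightarrow L_q)&\sim n^{-1/2}\log n .
\end{aligned}
\end{equation}
We know of no sharp result for $p>2$.

When many levels contribute, one must pass between the $B$- and $F$-scales without loss in the fine index. The model for this is the theorem of Jawerth \cite{Ja} and Franke \cite{Fr}: if $0<p_0<p_1<\infty$, $0<u\le\infty$ and $s_0-d/p_0=s_1-d/p_1$, then
\begin{equation}\label{eq:FJ}
F^{s_0}_{p_0,u}\hookrightarrow B^{s_1}_{p_1,p_0}\qquad\text{and}\qquad
B^{s_0}_{p_0,p_1}\hookrightarrow F^{s_1}_{p_1,u}.
\end{equation}
These embeddings are not enough for $p>2$, because applying either of them takes us out of the limiting case. We use instead the idea of their proof by Gon\c{c}alves, Kempka and Vyb\'iral \cite{GKV}, which develops \cite{Vy1}. In that proof all levels are dominated by one function, the levels are replaced by their non-increasing rearrangements, and large and small coefficients are treated separately. The fine index disappears because the relevant sets have geometrically decreasing measures. In \eqref{eq:FJ} these sets are single cubes. In our problem they are the sets on which each level is large.

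Our aim is to determine the Kolmogorov numbers at $s/d=\sigma(p,q)$ in this way. With $\alpha=\alpha(p,q)$, we obtain for all $0<u,v\le\infty$
\begin{align}
d_n\big(B^{s+t}_{p,u}(\Omega)\hookrightarrow B^t_{q,v}(\Omega)\big)&\sim
n^{-\alpha}(\log n)^{\max\{2\alpha/\max(v,2),\ \alpha+1/v-1/u\}},\label{eq:i1}\\
d_n\big(B^{s}_{p,u}(\Omega)\hookrightarrow L_q(\Omega)\big)&\sim
n^{-\alpha}(\log n)^{\alpha+(1/\max(p,2)-1/u)_+}.\label{eq:i2}
\end{align}
For a Triebel-Lizorkin source, $u$ is replaced by $p$ if $p\ne2$ and by $\max(u,2)$ if $p=2$. For example, $W^1_3(\Omega)\hookrightarrow L_6(\Omega)$ in dimension four has $d_n\sim(\log n/n)^{1/4}$. For $p\le2$, the lower bound in \eqref{eq:i2} is essentially contained in \eqref{eq:Mal}. Targets $F^t_{q,v}$ are covered for $2\le v<\infty$ only.

Section \ref{sec:not} fixes notation and lists the results that we quote. Section \ref{sec:rea} contains the two rearrangement estimates. The main theorem is proved in Section \ref{sec:kol}. Sections \ref{sec:gel} and \ref{sec:weyl} treat the other four types of numbers, and Section \ref{sec:open} lists what remains open.

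\section{Notation and definitions}\label{sec:not}

We write $a_+=\max(a,0)$ and $1/p+1/p'=1$. The constants in $\lesssim$ and $\sim$ depend only on $\Omega$, $d$ and the parameters of the spaces. The Euclidean norm and the Lebesgue measure are both denoted by $|\cdot|$. Scalars are real. Complex scalars affect only the constants and change $n$ by a bounded factor.

\begin{definition}
The Kolmogorov, Gelfand, approximation, Weyl and Bernstein numbers of a bounded operator $T:X\to Y$ are
\begin{gather*}
d_n(T)=\inf_{\dim E<n}\ \sup_{\|x\|\le1}\ \inf_{y\in E}\|Tx-y\|,\qquad
c_n(T)=\inf_{\operatorname{codim}M<n}\|T|_M\|,\\
a_n(T)=\inf_{\operatorname{rank}S<n}\|T-S\|,\qquad
x_n(T)=\sup_{\|U:\ell_2\to X\|\le1}a_n(TU),\\
b_n(T)=\sup_{\dim M=n}\ \inf_{x\in M,\,\|x\|=1}\|Tx\|.
\end{gather*}
\end{definition}

See \cite{Pi87} for their basic properties. All orders are stated for $n\ge2$. They do not change when $n$ is multiplied by a constant. We may therefore assume that $n$ is large and work with dimensions comparable to $n$.

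The spaces $B^s_{p,u}(\Omega)$ and $F^s_{p,u}(\Omega)$, the latter with $p<\infty$, are the restrictions of the usual spaces on $\R^d$, see \cite{Tr}. For $1<p<\infty$ we have $H^s_p=F^s_{p,2}$ and $L_p=F^0_{p,2}$.

Let $\mathcal D_j$ be the family of the $N_j=2^{jd}$ dyadic cubes of side length $2^{-j}$ in $[0,1)^d$. Let $V_j$ be the space of functions that are constant on each of them. We abbreviate $\|g\|_p=\|g\mid L_p([0,1)^d)\|$.

\begin{definition}
The spaces $b^s_{p,u}$ and $f^s_{p,u}$ consist of the sequences $\lambda=(\lambda_j)_{j\ge0}$, $\lambda_j\in V_j$, with finite quasi-norms
\[
\|\lambda\mid b^s_{p,u}\|=\Big(\sum_j 2^{jsu}\|\lambda_j\|_p^u\Big)^{1/u},\qquad
\|\lambda\mid f^s_{p,u}\|=\Big\|\Big(\sum_j 2^{jsu}|\lambda_j|^u\Big)^{1/u}\Big\|_p,
\]
where a supremum is taken if $u=\infty$. The values of the $\lambda_j$ on the cubes are the coordinates of $\lambda$.
\end{definition}

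The embeddings \eqref{eq:FJ} hold for these spaces as well \cite{Vy1,GKV}. Note that $\|\lambda\mid b^{d/2}_{2,2}\|$ is the Euclidean norm of the coordinates. The next statement is the standard discretization, cf.\ \cite{Vy2}.

\begin{theorem}\label{thm:disc}
Let $\Id:A^{s+t}_{p,u}(\Omega)\to\tilde A^{t}_{q,v}(\Omega)$ and $\id:a^s_{p,u}\to\tilde a^0_{q,v}$ be corresponding embeddings, with $s>d(1/p-1/q)_+$. Then $\id$ factors through $\Id$, and $\Id$ factors through a finite direct sum of copies of $\id$.
\end{theorem}

Both assertions follow from the characterization by Daubechies wavelets \cite[Theorem 1.64]{Tr}. For the first, one uses wavelets of one type, indexed by the subcubes of a small cube well inside $\Omega$. For the second, one applies the extension operator of \cite{Ry} and notes that the wavelets meeting $\Omega$ are indexed by subcubes of finitely many unit cubes. Hence our lower bounds pass from $\id$ to $\Id$ for all five types of numbers. Our upper bounds do so for $d_n,c_n,a_n,x_n$, which are additive.

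We need two facts about Gaussian vectors. The first is the dual form of the theorem of Pajor and Tomczak-Jaegermann \cite{PT}. The second follows from \cite[Theorem 11.1.5]{Ve} and Markov's inequality.

\begin{theorem}\label{thm:gauss}
Let $\|\cdot\|$ be a norm on $\R^R$, let $g$ be a standard Gaussian vector, and put $M=\E\|g\|$ and $\ell=\max_{|z|=1}\|z\|$. The following hold for all $k\in\mathbb N$, with an absolute constant $C$.
\begin{itemize}
\item[(i)] There is a subspace $E$ with $\dim E\le k$ such that $\inf_{y\in E}\|z-y\|\le CMk^{-1/2}|z|$ for all $z\in\R^R$.
\item[(ii)] With probability at least $3/4$, a standard Gaussian $R\times k$ matrix $G$ satisfies $\big|\,\|Gz\|-M|z|\,\big|\le C\ell\sqrt k\,|z|$ for all $z\in\R^k$.
\end{itemize}
\end{theorem}

\section{Estimates of Jawerth and Franke type}\label{sec:rea}

\begin{definition}
The non-increasing rearrangement of a measurable function $g$ on $[0,1)^d$ is
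\[
g^*(t)=\inf\big\{a\ge0:\ |\{|g|>a\}|\le t\big\},\qquad t>0 .
\]
\end{definition}

The following properties can be found in \cite[Chapter 2]{BS}.

\begin{lemma}\label{lem:rea}
We have $|\{|g|>g^*(t)\}|\le t$ and $\|g\|_p=\|g^*\mid L_p(0,\infty)\|$. If $p\ge1$, then finite sums satisfy $\|\sum_i|g_i|\|_p\le\|\sum_i g_i^*\mid L_p(0,\infty)\|$.
\end{lemma}

The next two lemmas carry the arguments of \cite[Sections 3 and 4.1]{GKV} over from the volumes of dyadic cubes to an arbitrary geometric sequence $t_k=t_0\varrho^k$, $k\ge0$, with $0<\varrho<1$. The constants may depend on $\varrho$, but not on $t_0$.

\begin{lemma}\label{lem:J}
Let $0<p<\infty$ and $0<u\le\infty$. Then
\[
\sum_{k\ge0}t_k\sup_j\big(2^{js}\lambda_j^*(t_k)\big)^p\lesssim\|\lambda\mid f^s_{p,u}\|^p .
\]
\end{lemma}

\begin{proof}
Put $h=\sup_j2^{js}|\lambda_j|$. Then $2^{js}\lambda_j^*\le h^*$ and $\|h\|_p\le\|\lambda\mid f^s_{p,u}\|$. It remains to sum the inequalities $(1-\varrho)t_kh^*(t_k)^p\le\int_{t_{k+1}}^{t_k}h^*(t)^p\,dt$.
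\end{proof}

\begin{lemma}\label{lem:F}
Let $0<\mu\le p<\infty$. Let $(g_{j,k})$ be a finite family of functions with $|\{g_{j,k}\ne0\}|\le t_k$ and $|g_{j,k}|\le\theta_{j,k}t_k^{-1/p}$. Then
\[
\Big\|\Big(\sum_{j,k}|g_{j,k}|^\mu\Big)^{1/\mu}\Big\|_p\lesssim
\Big(\sum_k\Big(\sum_j\theta_{j,k}^\mu\Big)^{p/\mu}\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Passing to $|g_{j,k}|^\mu$ and $p/\mu$, we may assume $\mu=1\le p$. Put $\theta_k=\sum_j\theta_{j,k}$. By Lemma \ref{lem:rea}, the $p$-th power of the left-hand side is at most
\[
\int_0^\infty\Big(\sum_k\theta_kt_k^{-1/p}\chi_{(0,t_k)}(t)\Big)^pdt
\le\sum_{l\ge0}\Big(\sum_{k\le l}\varrho^{(l-k)/p}\theta_k\Big)^p\lesssim\sum_k\theta_k^p .
\]
The last step is Young's inequality.
\end{proof}

\section{Kolmogorov numbers - limiting case}\label{sec:kol}

We prove the result for sequence spaces and record its version for function spaces at the end of the section.

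\begin{theorem}\label{thm:main}
Let $p>0$, $\max(p,2)<q<\infty$, $\alpha=\alpha(p,q)$, $\sigma=\sigma(p,q)$ and $0<u\le\infty$. Let $X$ be $b^{\sigma d}_{p,u}$ or $f^{\sigma d}_{p,u}$, and put
\[
\hat u=\begin{cases}u&\text{if $X$ is a $b$-space},\\
p&\text{if $X$ is an $f$-space and }p\ne2,\\
\max(u,2)&\text{if $X$ is an $f$-space and }p=2.\end{cases}
\]
Then $d_n(\id:X\to Y)\sim n^{-\alpha}(\log n)^\gamma$ in the following cases.
\begin{itemize}
\item[(i)] $Y=b^0_{q,v}$, $0<v\le\infty$, and $\displaystyle\gamma=\max\Big\{\frac{2\alpha}{\max(v,2)},\ \alpha+\frac1v-\frac1{\hat u}\Big\}$.
\item[(ii)] $Y=f^0_{q,v}$, $2\le v<\infty$, and $\displaystyle\gamma=\frac{2\alpha}v+\Big(\frac1{\max(p,2)}-\frac1{\hat u}\Big)_+$.
\end{itemize}
\end{theorem}

To treat both cases together, let $\overline v=\max(v,2)$ and $\underline v=\min(v,2)$. Let $w=v$ in case (i) and $w=q$ in case (ii). Define $r\in(0,\infty)$ by
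\begin{equation}\label{eq:r}
\frac1r=\frac{2\alpha}{\underline v}+\frac{1-2\alpha}{w}.
\end{equation}
Since $1/\overline v+1/\underline v=1/2+1/v$ and $1/\max(p,2)=\alpha+(1-2\alpha)/q$, in both cases
\begin{equation}\label{eq:gamma}
\gamma=\frac{2\alpha}{\overline v}+\Big(\frac1r-\frac1{\hat u}\Big)_+
=\max\Big\{\frac{2\alpha}{\overline v},\ \alpha+\frac{2\alpha}v+\frac{1-2\alpha}w-\frac1{\hat u}\Big\}.
\end{equation}
We also put $\kappa=q/(q-2)>1$. Then $\kappa(1/2-1/q)=1/2$, and for $p\ge2$
\begin{equation}\label{eq:kappa}
\sigma=\alpha=\kappa\Big(\frac1p-\frac1q\Big),\qquad \frac12-\alpha=\kappa\Big(\frac12-\frac1p\Big).
\end{equation}

\subsection{Upper bound}

Let $Z=b^{d/2}_{2,\underline v}$. We split $\lambda$ into a part in $Z$, which will be approximated, and a part that is already small in $Y$.

\begin{lemma}\label{lem:split}
Let $K>0$, $L\in\mathbb N$ and $\lambda\in X$ with $\lambda_j=0$ for $j\ge L$. Put $\Lambda=L^{(1/r-1/\hat u)_+}\|\lambda\mid X\|$. Then $\lambda=\lambda'+\lambda''$, where both parts vanish for $j\ge L$ and
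\[
\|\lambda'\mid Z\|\lesssim K^{1/2-\alpha}\Lambda,\qquad \|\lambda''\mid Y\|\lesssim K^{-\alpha}\Lambda .
\]
\end{lemma}

\begin{proof}
Let first $p\le2$, so that $\alpha=1/2$ and $r=\underline v$. We have $X\hookrightarrow b^{d/2}_{2,\hat u}$. For $b$-spaces this is $\ell_p\hookrightarrow\ell_2$. For $f$-spaces it is \eqref{eq:FJ} if $p<2$, and it follows from Minkowski's inequality and monotonicity in $u$ if $p=2$. By H\"older's inequality in $j$, we can take $\lambda'=\lambda$.

From now on let $p>2$ and $\lambda\ne0$. Then $0<\alpha<1/2$.

\emph{Step 1: slices.} Let $t_k=N_k^{-\kappa}$. Let $\lambda_j^k\in V_j$ be the restriction of $\lambda_j$ to the set
\[
\{\lambda_j^*(t_k)<|\lambda_j|\le\lambda_j^*(t_{k+1})\},
\]
which has measure at most $t_k$. We have $\lambda_j^*(t_0)=0$, and $\lambda_j^*(t_k)=\|\lambda_j\|_\infty$ for $k>j$. Hence $\lambda_j=\sum_k\lambda_j^k$, and all indices below range over $\{0,\dots,L-1\}$.

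If $X$ is a $b$-space, let $m_i=N_i^\alpha\|\lambda_i\|_p$ and $\iota=\iota(j,k)=j$. If $X$ is an $f$-space, let $m_i=t_{i+1}^{1/p}\sup_jN_j^\alpha\lambda_j^*(t_{i+1})$ and $\iota=k$. In both cases
\begin{equation}\label{eq:slice}
\|\lambda_j^k\|_\infty\le\lambda_j^*(t_{k+1})\lesssim N_j^{-\alpha}t_k^{-1/p}m_\iota,\qquad
\|m\mid\ell_{\hat u}\|\lesssim\|\lambda\mid X\|.
\end{equation}
Here we use Chebyshev's inequality for $b$-spaces and Lemma \ref{lem:J} for $f$-spaces. It follows that $\|m\mid\ell_r\|\lesssim\Lambda$. By homogeneity, it suffices to assume $\|m\mid\ell_r\|=1$ and to prove the lemma with $\Lambda$ replaced by $1$.

\emph{Step 2: the threshold.} Let $\beta=2r(1/\underline v-1/w)\ge0$. By \eqref{eq:r},
\begin{equation}\label{eq:beta}
1+\beta(1/2-\alpha)=r/\underline v,\qquad 1-\alpha\beta=r/w .
\end{equation}
Fix $\eps>0$ with $\eps\beta\le1/2$ and let $e_i=\max_l2^{-\eps|i-l|}m_l$. This is a frequency envelope in the sense of Tao \cite{Tao}. We have $e_i>0$, $e_i\ge m_i$, $2^{-\eps}\le e_{i+1}/e_i\le2^\eps$ and $\|e\mid\ell_r\|\lesssim1$. Put
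\[
\rho_{j,k}=\frac{N_j}{KN_ke_\iota^\beta},\qquad
\omega_{j,k}=\min\big(\rho_{j,k}^{1/2-\alpha},\rho_{j,k}^{-\alpha}\big).
\]
The number $\rho_{j,k}$ grows by a factor of at least $\sqrt2$ when $j$ increases by one. It decreases by such a factor when $k$ increases by one. So every positive power of $\omega_{j,k}$ has uniformly bounded row and column sums. Consequently, for $0<t\le\infty$ and any non-negative sequence $z$,
\begin{equation}\label{eq:schur}
\Big\|\Big(\sum_k\omega_{j,k}z_\iota\Big)_j\Bigm|\ell_t\Big\|+
\Big\|\Big(\sum_j\omega_{j,k}z_\iota\Big)_k\Bigm|\ell_t\Big\|\lesssim\|z\mid\ell_t\|.
\end{equation}
This is clear for $t=\infty$. For $t<\infty$, the $t$-th power of each term is $\lesssim\sum_{j,k}\omega_{j,k}^{\min(t,1)}z_\iota^t$, by subadditivity or by H\"older's inequality. This double sum is $\lesssim\sum_iz_i^t$.

\emph{Step 3: the two parts.} Let $\lambda_j'$ be the sum of the slices $\lambda_j^k$ with $\rho_{j,k}\le1$, and let $\lambda''=\lambda-\lambda'$. From \eqref{eq:slice}, \eqref{eq:kappa} and \eqref{eq:beta} we get
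\begin{align}
N_j^{1/2}\|\lambda_j^k\|_2&\lesssim(N_j/N_k)^{1/2-\alpha}e_\iota=K^{1/2-\alpha}\omega_{j,k}e_\iota^{r/\underline v}&&\text{if }\rho_{j,k}\le1,\label{eq:large}\\
t_k^{1/q}\|\lambda_j^k\|_\infty&\lesssim(N_j/N_k)^{-\alpha}e_\iota=K^{-\alpha}\omega_{j,k}e_\iota^{r/w}&&\text{if }\rho_{j,k}>1.\label{eq:small}
\end{align}
The sequences $e^{r/\underline v}$ and $e^{r/w}$ have bounded quasi-norms in $\ell_{\underline v}$ and $\ell_w$, respectively. Summing \eqref{eq:large} over $k$ and applying \eqref{eq:schur} with $t=\underline v$ gives the bound for $\lambda'$.

In case (i), the bound for $\lambda''$ follows in the same way from \eqref{eq:small}, since $\|\lambda_j^k\|_q\le t_k^{1/q}\|\lambda_j^k\|_\infty$. In case (ii) we have $w=q$. Lemma \ref{lem:F} with $\mu=1$ and the second term of \eqref{eq:schur} give
\[
\|\lambda''\mid Y\|\le\Big\|\sum_{\rho_{j,k}>1}|\lambda_j^k|\Big\|_q
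\lesssim K^{-\alpha}\Big\|\Big(\sum_j\omega_{j,k}e_\iota^{r/q}\Big)_k\Bigm|\ell_q\Big\|\lesssim K^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $\|\lambda\mid X\|\le1$. Since $\sigma-1/p+1/q=2\alpha/q$,
\begin{equation}\label{eq:tail}
\|\lambda_j\|_q\le N_j^{1/p-1/q}\|\lambda_j\|_p\le N_j^{-2\alpha/q}.
\end{equation}
Let $L\sim\log n$ be the least integer with $N_L\ge n^{q/2}$. By \eqref{eq:tail}, the levels $j\ge L$ contribute $\lesssim n^{-\alpha}$ in $Y$. So we consider only sequences on the levels $j<L$. Put $K=nL^{-2/\overline v}$. We claim that some subspace $E$ with $\dim E\le n$ satisfies
\begin{equation}\label{eq:hilb}
\inf_{y\in E}\|z-y\mid Y\|\lesssim K^{-1/2}\|z\mid Z\|
\end{equation}
for all such sequences $z$.

Let $g=(g_j)_{j<L}$ have independent standard Gaussian coordinates. Then $\|g_j\|_q^q$ has a constant mean and variance $\lesssim N_j^{-1}$. Hence
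\[
\E\max_j\|g_j\|_q^q\lesssim1+\sum_jN_j^{-1/2}\lesssim1,
\]
and $\E\|g\mid Y\|\lesssim L^{1/v}$ in case (i). The same bound holds in case (ii), because $\E(\sum_j|g_j|^v)^{q/v}\lesssim L^{q/v}$ at every point by Jensen's inequality. If $v\ge2$, then $Z$ is Euclidean and \eqref{eq:hilb} is Theorem \ref{thm:gauss}(i).

If $v<2$, we are in case (i). We apply Theorem \ref{thm:gauss}(i) on each level with $k=\lfloor n/L\rfloor$. This approximates $z_j$ in $L_q$ with error $\lesssim(L/n)^{1/2}N_j^{1/2}\|z_j\|_2$. Taking the $\ell_v$-sum gives \eqref{eq:hilb}.

Lemma \ref{lem:split} and \eqref{eq:hilb} for $z=\lambda'$ now bound the distance from $\lambda$ to $E$ by a constant times
\[
K^{-\alpha}L^{(1/r-1/\hat u)_+}=n^{-\alpha}L^\gamma .\qedhere
\]
\end{proof}

\subsection{Lower bound}

We average over sparse sign vectors, as Gluskin \cite{Gl81} does on one level and Malykhin \cite{Ma1} does on many. For Besov targets we show that one vector is badly approximated on half of the levels at once. A statement of this flavour for products of octahedra is due to Malykhin and Ryutin \cite{MR}.

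\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\eps=1/(3\kappa)$ and
\[
J=\{j:\ n^{1+\eps}\le N_j\le n^{1+2\eps}\},\qquad j_0=\min J,\qquad L=\#J .
\]
Then $L\sim\log n$ and $2^L\le2n^{1/3}$. Let $H$ be the space of sequences on the levels in $J$, with the inner product $\langle y,z\rangle=\sum_j\int y_jz_j$. H\"older's inequality gives
\begin{equation}\label{eq:HY}
\|z\|_H\le L^{1/2-1/\overline v}\|z\mid Y\|,\qquad z\in H.
\end{equation}
Fix a subspace $E$ with $\dim E\le n$. Our test vectors lie in $H$, and deleting levels does not increase the quasi-norm of $Y$. So we may assume $E\subset H$. Let $P$ be the orthogonal projection of $H$ onto $E$.

\emph{Step 1: test vectors.} Let $K\in[nL^{-2},n]$ be a parameter and put $\tau_j=(K/N_j)^\kappa$. For large $n$,
\[
L/N_{j_0}\le n^{-1}=n^{-3\eps\kappa}\le\tau_j\le1,\qquad j\in J .
\]
We choose random sets $G_j$, $j\in J$, in one of two ways.
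\begin{itemize}
\item[(a)] If $X=f^{d/2}_{2,u}$ with $u>2$, fix $L$ disjoint families of $\lfloor N_{j_0}/L\rfloor$ cubes in $\mathcal D_{j_0}$. Pick one cube from each family, uniformly and independently. Every $G_j$ is the union of these $L$ cubes.
\item[(b)] Otherwise, $G_j$ is the union of a uniformly chosen set of $k_j$ cubes in $\mathcal D_j$, independently for different $j$. Here $k_j=1$ if $p\le2$, and $k_j=\lfloor\tau_jN_j\rfloor$ if $p>2$.
\end{itemize}
The measure $\delta_j=|G_j|$ is not random, and $\delta_j\le\tau_j$. If $p>2$, then also $\delta_j\ge\tau_j/2$. Each cube of $\mathcal D_j$ lies in $G_j$ with probability at most $2\delta_j$.

Let $\xi_j\in V_j$ vanish outside $G_j$ and carry independent random signs on the cubes of $\mathcal D_j$ in $G_j$. Define $\lambda,\eta\in H$ by
\[
\lambda_j=\Big(\frac K{N_j\delta_j}\Big)^{1/2}\xi_j,\qquad \eta_j=\frac{N_j}K\lambda_j .
\]
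For every realization,
\begin{equation}\label{eq:prop}
\langle\lambda_j,\eta_j\rangle=1,\qquad
\|\lambda_j\|_2=\Big(\frac K{N_j}\Big)^{1/2}\le n^{-\eps/2},\qquad
\|\eta_j\|_{q'}=\Big(\frac{\delta_j}{\tau_j}\Big)^{1/2-1/q}\le1 .
\end{equation}
We also have
\begin{equation}\label{eq:norms}
N_j^\sigma\|\lambda_j\|_p\sim K^\alpha,\qquad
\|\lambda\mid X\|\lesssim K^\alpha L^{1/\hat u},\qquad
\Big\|\sum_j|\eta_j|\Big\|_{q'}\lesssim L^{1/q'} .
\end{equation}
Indeed, $N_j^\sigma\|\lambda_j\|_p=N_j^{\sigma-1/2}K^{1/2}\delta_j^{1/p-1/2}$. This equals $K^{1/2}$ if $p\le2$, and it is $\sim K^\alpha$ by \eqref{eq:kappa} if $p>2$. The second estimate follows for $b$-spaces.

In case (b), the $\delta_j$ form a geometric sequence up to a factor $2$. We apply Lemma \ref{lem:F} with one function for each $k$. With $\mu=\min(p,u)$ it gives the second estimate for $f$-spaces, where now $\hat u=p$. With $\mu=1$ and exponent $q'$ it gives the third.

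In case (a), the function $N_j^{1/2}|\lambda_j|$ does not depend on $j$, so $\|\lambda\mid X\|=K^{1/2}L^{1/u}$. The numbers $\|\eta_j\|_{q'}\le1$ increase geometrically, so their sum is bounded. This proves \eqref{eq:norms}.

Let $\eta=\sum_a\eta^a$ be the decomposition given by any fixed partition of the coordinates. Averaging over the signs and then over the sets gives, for fixed $z\in H$,
\begin{equation}\label{eq:cov}
\sum_a\E\langle\eta^a,z\rangle^2\le\sum_j\frac{N_j}{K\delta_j}\cdot\frac{2\delta_j}{N_j}\|z_j\|_2^2=\frac2K\|z\|_H^2 .
\end{equation}
Summing over an orthonormal basis of the range, we obtain
\begin{equation}\label{eq:trace}
\sum_a\E\|\tilde P\eta^a\|_H^2\le 2n/K
\end{equation}
for every orthogonal projection $\tilde P$ of rank at most $n$.

\emph{Step 2: the first term of the maximum in \eqref{eq:gamma}.} Take $K=nL^{-2/\overline v}$. By \eqref{eq:trace}, there are a level $j$ and a realization with $\|P\eta_j\|_H\le\sqrt2L^{1/\overline v-1/2}$. Regard $\lambda_j$ as a sequence with a single level. For $y\in E$ and $\Delta=\|\lambda_j-y\mid Y\|$, \eqref{eq:HY} and \eqref{eq:prop} yield
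\[
1=\langle\lambda_j-y,\eta_j\rangle+\langle y,P\eta_j\rangle
\le\Delta+\sqrt2L^{1/\overline v-1/2}\big(L^{1/2-1/\overline v}\Delta+n^{-\eps/2}\big).
\]
Hence $\Delta\ge1/3$ for large $n$. Since $\|\lambda_j\mid X\|\sim K^\alpha$, we get $d_n\gtrsim n^{-\alpha}L^{2\alpha/\overline v}$.

\emph{Step 3: the second term in case (ii).} Take $K=nL^{-1-2/v+2/q}$. By \eqref{eq:trace}, some realization has $\|P\eta\|_H\le\sqrt2L^{1/2+1/v-1/q}$. Let $y\in E$ and $\Delta=\|\lambda-y\mid Y\|$. By \eqref{eq:HY}, \eqref{eq:prop} and \eqref{eq:norms},
\begin{align*}
L=\langle\lambda-y,\eta\rangle+\langle y,P\eta\rangle
&\lesssim L^{1/q'}\Delta+L^{1/2+1/v-1/q}\big(L^{1/2-1/v}\Delta+L^{1/2}n^{-\eps/2}\big)\\
&\lesssim L^{1/q'}\Delta+1 .
\end{align*}
Thus $\Delta\gtrsim L^{1/q}$, and
\[
d_n\gtrsim K^{-\alpha}L^{1/q-1/\hat u}=n^{-\alpha}L^{\alpha+2\alpha/v+(1-2\alpha)/q-1/\hat u}.
\]

\emph{Step 4: the second term in case (i).} Take $K=n/L$. We shall find a realization such that
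\begin{equation}\label{eq:half}
\#\{j\in J:\ \|\lambda_j-y_j\|_q>10^{-3}\}>L/2\qquad\text{for every }y\in E .
\end{equation}
Together with \eqref{eq:norms}, this gives $d_n\gtrsim n^{-\alpha}L^{\alpha+1/v-1/\hat u}$, as required.

Write $\eta=\eta^1+\dots+\eta^L$. In case (b) the summands are the levels. In case (a) they are the parts of $\eta$ over the $L$ families of cubes. In both cases they are independent, and $\langle\lambda,\eta^a\rangle=1$.

Fix $S\subset J$. Let $y^S$ denote the restriction of $y$ to the levels in $S$, and let $P_S$ be the orthogonal projection onto $\{y^S:y\in E\}$. Call $a$ \emph{heavy} if $\|P_S\eta^a\|_H>100$, and \emph{light} otherwise. The events that $a$ is heavy are independent. By \eqref{eq:trace}, their probabilities sum to at most $2\cdot10^{-4}L$. With $l=\lceil L/4\rceil$, the probability of at least $L/4$ heavy indices is therefore at most
\[
(2\cdot10^{-4}L)^l/l!\le(8e\cdot10^{-4})^{L/4}\le4^{-L}.
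\]
Let $W_a$ be the sum of $P_S\eta^i$ over the light $i\le a$. Then $W_{a-1}$ is independent of $\eta^a$ and has norm at most $100L$. By \eqref{eq:cov}, the probability that $|\langle W_{a-1},\eta^a\rangle|>1$ for some $a$ is at most $2\cdot10^4L^3/K$.

For large $n$ we have $2^L(4^{-L}+2\cdot10^4L^3/K)<1$. So there is a realization for which neither event occurs for any $S$. For this realization $\|W_a\|_H^2\le\|W_{a-1}\|_H^2+2+10^4$, and hence $\|W_L\|_H\le200\sqrt L$ for every $S$.

Suppose that \eqref{eq:half} fails for some $y\in E$. Then the set $S$ of levels with $\|\lambda_j-y_j\|_q\le10^{-3}$ has at least $L/2$ elements. Let $\zeta$ be the sum of the $\eta^a$ that are light for this $S$, restricted to the levels in $S$. The coordinates of $\lambda$ and $\eta$ have the same signs, so
\[
\langle\lambda,\zeta\rangle\ge\#S-L/4\ge L/4 .
\]
On the other hand, $|\zeta_j|\le|\eta_j|$, and \eqref{eq:prop} gives $\|y^S\|_H\le\sqrt L(10^{-3}+n^{-\eps/2})$. Therefore
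\[
\langle\lambda,\zeta\rangle=\langle\lambda-y,\zeta\rangle+\langle y^S,W_L\rangle
\le10^{-3}L+200L(10^{-3}+n^{-\eps/2})<L/4
\]
for large $n$. This contradiction proves \eqref{eq:half}.
\end{proof}

Theorem \ref{thm:disc} now gives the result on $\Omega$, which contains \eqref{eq:i1} and \eqref{eq:i2}.

\begin{corollary}\label{cor:main}
Let $p>0$, $\max(p,2)<q<\infty$, $0<u,v\le\infty$ and $s_0-s_1=d\sigma(p,q)$. If $\tilde A=F$, assume $2\le v<\infty$. Then, with $\gamma$ from Theorem \ref{thm:main},
\[
d_n\big(A^{s_0}_{p,u}(\Omega)\hookrightarrow\tilde A^{s_1}_{q,v}(\Omega)\big)\sim n^{-\alpha(p,q)}(\log n)^\gamma .
\]
\end{corollary}

\section{Gelfand and approximation numbers}\label{sec:gel}

\begin{theorem}\label{thm:gel}
Let $1<p<2$, $p<q\le\infty$, $1\le u,v\le\infty$, $\alpha=\alpha(q',p')$ and $s_0-s_1=d\sigma(q',p')$. Put $\hat v=v$ if $\tilde A=B$. If $\tilde A=F$, assume $q<\infty$ and put $\hat v=q$ for $q\ne2$ and $\hat v=\min(v,2)$ for $q=2$. Then
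\[
c_n\big(A^{s_0}_{p,u}(\Omega)\hookrightarrow\tilde A^{s_1}_{q,v}(\Omega)\big)\sim n^{-\alpha}(\log n)^\gamma,
\]
where
\[
\gamma=\begin{cases}
\max\{2\alpha/\max(u',2),\ \alpha+1/\hat v-1/u\}&\text{if }A=B,\\
2\alpha/u'+(1/\hat v-1/\min(q,2))_+&\text{if }A=F\text{ and }1<u\le2 .
\end{cases}
\]
\end{theorem}

\begin{proof}
We pass to sequence spaces. As in \eqref{eq:tail}, the truncations to the levels $j<L$ converge to $\id$ in operator norm. So $c_n(\id)$ is the limit of the Gelfand numbers of the finite sections. The same holds for the Kolmogorov numbers in Theorem \ref{thm:main}.

On finite sections $c_n(T)=d_n(T^*)$, and the dual of $b^s_{p,u}$ is $b^{-s}_{p',u'}$. For $1<p<\infty$, the dual of $f^s_{p,u}$ is $f^{-s}_{p',u'}$, with constants independent of $L$. For $u<\infty$ this is in \cite[Section 5]{FJ}, and $u=\infty$ follows by taking duals again. It remains to apply Theorem \ref{thm:main} with $(q',v',p',u')$ in place of $(p,u,q,v)$.
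\end{proof}

For Sobolev spaces the answers take a single form.

\begin{corollary}\label{cor:sob}
Let $1<p<q<\infty$ and let $\Id:H^s_p(\Omega)\to L_q(\Omega)$.
\begin{itemize}
\item[(i)] If $q>2$ and $s=d\sigma(p,q)$, then $d_n(\Id)\sim(\log n/n)^{\alpha(p,q)}$.
\item[(ii)] If $p<2$ and $s=d\sigma(q',p')$, then $c_n(\Id)\sim(\log n/n)^{\alpha(q',p')}$.
\item[(iii)] If $p<2<q$ and $s=d\max(1/p,1/q')$, then $a_n(\Id)\sim(\log n/n)^{1/2}$.
\end{itemize}
Moreover, $d_n(W^d_1(\Omega)\hookrightarrow L_q(\Omega))\sim(\log n/n)^{1/2}$ for $d\ge2$ and $2<q<\infty$.
\end{corollary}

\begin{proof}
Parts (i) and (ii) are the cases $A=\tilde A=F$, $u=v=2$ of Corollary \ref{cor:main} and Theorem \ref{thm:gel}. One of them gives the lower bound in (iii), since $a_n\ge\max(c_n,d_n)$.

For the upper bound in (iii) we use Gluskin's estimate \cite{Gl83}
\[
a_k(\id:\ell_p^N\to\ell_q^N)\lesssim N^{\nu}k^{-1/2},\qquad\nu=\max(1/q,1/p').
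\]
On level $j$, our embedding is $N_j^{-\nu}$ times $\id:\ell_p^{N_j}\to\ell_q^{N_j}$. Take $L\sim\log n$ with $N_L^{-\nu}\le n^{-1/2}$, and use rank at most $n/L$ on each level $j<L$. This gives $a_n(b^s_{p,2}\hookrightarrow b^0_{q,2})\lesssim(L/n)^{1/2}$. Now use $f^s_{p,2}\hookrightarrow b^s_{p,2}$ and $b^0_{q,2}\hookrightarrow f^0_{q,2}$.

Finally, let $d\ge2$ and $1<t<d/(d-1)$. Kolyada \cite{Ko} proved $W^1_1(\R^d)\hookrightarrow B^{1-d+d/t}_{t,1}(\R^d)$. Applying this to the derivatives of an extension, we get
\[
B^d_{1,1}(\Omega)\hookrightarrow W^d_1(\Omega)\hookrightarrow B^{d/t}_{t,1}(\Omega).
\]
By \eqref{eq:i2}, both outer spaces have the asserted order.
\end{proof}

In view of \eqref{eq:Mal}, the widths of $W^d_1$ behave differently for $d=1$ and for $d\ge2$.

\section{Weyl and Bernstein numbers}\label{sec:weyl}

Here the limiting case occurs for $p>\max(q,2)$, see \cite{Lu,Ca,Ng}. Hilbert-Schmidt estimates and Euclidean subspaces of $\ell_p^R$ are the usual tools on a single level. The Franke embedding lets us combine the levels.

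\begin{theorem}
Let $q>1$, $\max(q,2)<p<\infty$, $\alpha=\alpha(q,p)$ and $s=2\alpha d/p$. Then the embedding $\Id:H^s_p(\Omega)\to L_q(\Omega)$ satisfies
\[
x_n(\Id)\sim b_n(\Id)\sim(\log n/n)^\alpha .
\]
\end{theorem}

\begin{proof}
Let $\psi(n)=(\log(n+1)/n)^\alpha$. It suffices to prove $x_n\lesssim\psi(n)\lesssim b_n$. Indeed, Pietsch's inequality \cite{Pi08}
\[
b_{2n-1}\le e\,(x_1\cdots x_n)^{1/n}
\]
then gives $b_{2n-1}\lesssim\psi(n)$ and $\psi(n)\lesssim b_{4n-1}\lesssim\psi(n)^{1/2}x_n^{1/2}$. By Theorem \ref{thm:disc}, we may work with $X=f^{s}_{p,2}$ and $Y=f^0_{q,2}$. Put $\sigma=s/d=2\alpha/p$.

\emph{Step 1: the upper bound.} Take $L\sim\log n$ with $N_L\ge n^{p/2}$. Since $\|\lambda_j\|_q\le N_j^{-\sigma}\|\lambda\mid X\|$, the levels $j\ge L$ contribute $\lesssim n^{-\alpha}$, and we discard them. Let $W=f^{s-d/p}_{2,2}$. As $1/\max(q,2)=\alpha+(1-2\alpha)/p$, H\"older's inequality gives
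\begin{equation}\label{eq:GN}
\|\lambda\mid Y\|\le\|\lambda\mid W\|^{2\alpha}\|\lambda\mid X\|^{1-2\alpha}.
\end{equation}
Each coordinate on level $j$, multiplied by $N_j^{\sigma-1/p}$, is a functional of norm one on $X$. The quantity $\|\lambda\mid W\|^2$ is the sum over $j<L$ of the averages of their squares. Hence every $U:\ell_2\to X$ with $\|U\|\le1$ has Hilbert-Schmidt norm at most $\sqrt L$ as a map into $W$. On some subspace of codimension at most $n$, this map has norm at most $(L/n)^{1/2}$. By \eqref{eq:GN}, $x_{n+1}\lesssim(L/n)^\alpha$.

\emph{Step 2: the lower bound for $q\le2$.} Now $\alpha=1/2$ and $\sigma=1/p$. Consider the $L\sim\log n$ levels with $n\le N_j\le n^{p/2}$. We have
\[
\|\lambda\mid X\|\le\|\lambda\mid b^{d/p}_{p,2}\|,\qquad
\|\lambda\mid Y\|\ge L^{-1/2}\sum_j\|\lambda_j\|_1 .
\]
In the notation of Theorem \ref{thm:gauss}, the first norm on the right has $M\lesssim\sqrt n$ and $\ell\le1$. The second has $M\sim\sqrt L$ and $\ell\le n^{-1/2}$. So some matrix $G$ with $n$ columns satisfies $\|Gz\mid X\|\lesssim\sqrt n|z|$ and $\|Gz\mid Y\|\gtrsim\sqrt L|z|$. Thus $b_n\gtrsim(L/n)^{1/2}$.

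\emph{Step 3: the lower bound for $q>2$.} Let $\vartheta=1/q-1/p=\alpha(1-2/p)$. Let $m$ be large and $K=N_m$. For $0\le i\le m$ put
\[
j=j(i)=i+\lceil p(m-i)/2\rceil+j_1,\qquad D=K/N_i,\qquad R=N_j/N_i\sim D^{p/2},
\]
where $j_1$ is a large constant. Since $p>2$, the map $i\mapsto j(i)$ is injective on a set $I$ with $\#I\sim m$.

On $\R^R$ write $\|y\|_{(t)}=(R^{-1}\sum_l|y_l|^t)^{1/t}$. We apply Theorem \ref{thm:gauss}(ii) to $\|\cdot\|_{(1)}$ and to the norm
\[
y\mapsto\inf\{\|g\|_{(2p)}+D^{-1/2}|h|:\ y=g+h\}.
\]
The first has $M\sim1$ and $\ell\sqrt D\le N_{j_1}^{-1/2}$. The second has $M\lesssim1$ and $\ell\sqrt D\le1$. We obtain a linear map $G_i:\R^D\to\R^R$ such that, for every $z$,
\begin{equation}\label{eq:block}
\|G_iz\|_{(q)}\gtrsim|z|,\qquad G_iz=g+h,\qquad \|g\|_{(2p)}\lesssim|z|,\qquad \|h\|_{(q)}\lesssim R^{-\vartheta}|z| .
\end{equation}
For the last bound we used $\|h\|_{(q)}\le R^{-1/q}|h|$ and $D^{1/2}\sim R^{1/p}$.

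Given $z_Q\in\R^D$ for $Q\in\mathcal D_i$ and $i\in I$, let $\lambda_{j(i)}$ take the values $G_iz_Q$ on the $R$ subcubes of $Q$. All other levels are zero. These sequences form a space of dimension $K\,\#I\sim K\log K$. Put $\phi_i=\sum_{Q\in\mathcal D_i}|z_Q|\chi_Q$ for $i\in I$, and $\phi_i=0$ otherwise. Then
\begin{equation}\label{eq:low}
\|\lambda\mid Y\|\ge\|\lambda\mid b^0_{q,q}\|\gtrsim\|\phi\mid b^0_{q,q}\|\ge\|\phi\mid b^0_{q,p}\| .
\end{equation}

Split $\lambda=g+h$ on each cube according to \eqref{eq:block}, and note that $N_j^\sigma\sim K^\alpha N_i^{-\vartheta}$. It follows that $N_j^{\sigma+\vartheta}\|h_j\|_q\lesssim K^\alpha\|\phi_i\|_q$. The Franke embedding gives
\[
\|h\mid X\|\lesssim\|h\mid b^{s+d\vartheta}_{q,p}\|\lesssim K^\alpha\|\phi\mid b^0_{q,p}\| .
\]
Let $\mathcal M$ be the dyadic maximal operator. For $\omega\ge0$, H\"older's inequality on each $Q\in\mathcal D_i$ gives
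\[
\int|g_j|^2\omega\lesssim\int\phi_i^2\,(\mathcal M\omega^{p'})^{1/p'} .
\]
The map $\omega\mapsto(\mathcal M\omega^{p'})^{1/p'}$ is bounded on $L_{(p/2)'}$, because $(p/2)'>p'$. Duality in $L_{p/2}$ and the Franke embedding yield
\[
\|g\mid X\|\lesssim K^\alpha\|\phi\mid f^{-d\vartheta}_{p,2}\|\lesssim K^\alpha\|\phi\mid b^0_{q,p}\| .
\]
With \eqref{eq:low}, we conclude that $\|\lambda\mid X\|\lesssim K^\alpha\|\lambda\mid Y\|$. Hence $b_n\gtrsim K^{-\alpha}\sim\psi(n)$ for $n=K\,\#I$. Monotonicity gives the bound for all $n$.
\end{proof}

\section{Open problems}\label{sec:open}

Three questions about the limiting case are not answered above.
\begin{enumerate}
\item What is the order in Corollary \ref{cor:main} for targets $F^{s_1}_{q,v}$ with $v<2$ or $v=\infty$? For $v<2$, the inequality \eqref{eq:HY} does not detect whether the errors on different levels overlap in space. For $v=\infty$, the Gaussian mean in the upper bound is of order $(\log\log n)^{1/2}$.
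\item Theorem \ref{thm:gel} rests on duality. What are the Gelfand numbers when the source has a fine index $u<1$?
\item How do the Weyl and Bernstein numbers of Besov embeddings depend on the two fine indices?
\end{enumerate}

\end{document}
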